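\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\calS}{\mathcal S}
\newcommand{\brho}{\bm\rho}
\newcommand{\bdel}{\bm\delta}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{\bfseries Allocation Shift under Pocock--Simon Minimization\\ in Trials with Unequal Target Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
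\maketitle

\begin{abstract}
Many trials allocate patients unequally and balance prognostic factors by Pocock--Simon minimization. Model-free inference for these trials assumes that the allocation within every joint stratum converges to the target ratio. Recent simulations suggest otherwise, but such a shift has been proved only for continuous covariates. We prove it for minimization on discrete factors with the squared imbalance measure. We first consider any number of arms, any unequal rational ratio, any weights, and any complete layout of two or more factors. The usual biased coin then misses the target in every stratum, for almost every covariate distribution and all but isolated values of the coin probability. We then show that retuning the coin is no remedy. With two arms, a biased coin is free of shift in all trials if and only if the ratio is 1:1 and the coin is symmetric. An exact calculation confirms the shift for 2:1 allocation with two independent binary factors. As a result, the difference in means and the main-effects analysis of covariance can be inconsistent, with Type I error tending to one. The fully stratified estimator remains consistent, but its variance depends on the design.
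\end{abstract}

\section{Introduction}
\label{sec:intro}

Randomized trials often allocate patients unequally. A 2:1 ratio yields more safety data on a new treatment, and a control shared by several comparisons is often given a larger share than each experimental arm. Many such trials balance prognostic factors by minimization \citep{taves1974,pocock1975}. This procedure controls the imbalance at each level of each factor, and it remains usable when the joint strata are too numerous for permuted blocks. \citet{han2009} adapted its biased coin to unequal ratios.

The analysis of these trials rests on the premise that, within every joint stratum, the fraction of patients in each arm converges to its target. \citet{ye2022} and \citet{ye2023} impose this condition for arbitrary target proportions and list minimization among the designs that satisfy it. It is also a hypothesis of the survival theory of \citet{zhai2026}. Under equal allocation the premise is a theorem \citep{baldi2015,huzhang2020,hu2023}, and it reflects the fact that the arms are interchangeable. Unequal allocation removes that symmetry.

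There have been several warnings. \citet{proschan2011} found that re-randomization distributions need not be centered after unequal minimization, and \citet{kuznetsova2012} showed that assignment probabilities can vary with the order of enrollment. \citet{liu2025} discovered that balancing continuous covariates under an unequal ratio can make other covariates drift out of balance, which they named the shift problem. \citet{fang2026} proved that this occurs for unbounded continuous covariates. For Pocock--Simon minimization on discrete factors, \citet{fang2026} and \citet{tao2026} observed a shift in simulations. These two papers and \citet{zhang2026} propose new designs that avoid it. To our knowledge, it has not been proved that minimization on discrete factors has a shift, nor is it known whether a suitable choice of coin probabilities would remove it.

In this article, we answer both questions for the squared imbalance measure. Our contributions are twofold.
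\begin{itemize}
\item[] First, we show that the shift is the typical behavior. The limiting within-stratum proportions are analytic functions of the stratum prevalences (Theorem~\ref{thm:limit}). For any number of arms and any complete layout of at least two factors, they differ from an unequal target for almost every covariate distribution, except possibly at isolated values of the coin probability (Theorem~\ref{thm:generic}). Independence of the factors gives no protection (Proposition~\ref{prop:binary}).
\item[] Second, we show that there is no exceptional two-arm coin. Every monotone allocation function has a shift in some trial unless the ratio is 1:1 and its two limiting probabilities sum to one (Theorem~\ref{thm:all}). This identifies exactly the biased coins that are always free of shift. We then determine which standard analyses survive.
\end{itemize}

Section~\ref{sec:framework} defines the procedures, and Section~\ref{sec:limit} states the limit theorems. Section~\ref{sec:inference} draws the consequences for inference, and Section~\ref{sec:discussion} gives recommendations and the remaining open cases. All proofs are in the Supplementary Material that follows the references.

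\section{Framework}
\label{sec:framework}

\subsection{Arms, factors, and imbalances}

Subjects $i=1,\ldots,N$ arrive in sequence and receive assignments $A_i\in\{1,\ldots,K\}$, where $K\ge2$. The target proportions are $\brho=(\rho_1,\ldots,\rho_K)$. Each subject has a profile $Z_i$ of levels of $R$ discrete factors. The attainable profiles $s=(s_1,\ldots,s_R)$, called strata, form a finite set $\calS$, with prevalences $p_s=\Pp(Z_i=s)$. The layout is \emph{complete} if $\calS$ contains all combinations of levels and every factor has at least two levels. A function on $\calS$ is \emph{additive} if it has the form $\sum_r f_r(s_r)$.

Let $\bm e_j$ be the $j$th unit vector of $\mathbb R^K$. After $n$ subjects, the within-stratum and marginal imbalances are
\[
\bm D_n(s)=\sum_{i\le n}(\bm e_{A_i}-\brho)\ind(Z_i=s),
\qquad
\bm M_n(r,l)=\sum_{s:\,s_r=l}\bm D_n(s).
\]
We write $M_n$ for the array of all marginal imbalances, so that $M_0=0$.

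\subsection{Minimization rules}

Fix weights $w_r>0$ with sum $\bar w$. The squared imbalance measure is $V(M)=\sum_r w_r\sum_l\|\bm M(r,l)\|^2$. For a subject with profile $s$, define the score vector
\[
\bm x(s,M)=\sum_{r=1}^R w_r\{\bm M(r,s_r)-\brho\}.
\]
Assigning the subject to arm $j$ changes $V$ by
\begin{equation}
\label{eq:dV}
2\langle\bm x(s,M),\bm e_j-\brho\rangle+\bar w(1-\|\brho\|^2).
\end{equation}
Minimization therefore favors the arm with the smallest score. We study two classes of rules.

\begin{definition}[Multi-arm biased coin]
\label{def:coin}
The preferred arm is drawn uniformly from the arms that minimize $x_j(s,M)$. It is assigned with probability $a$, where $\max_j\rho_j<a<1$. The other arms share the probability $1-a$ in proportion to their targets.
\end{definition}

\begin{definition}[Two-arm allocation function]
\label{def:g}
Let $K=2$ and $\rho=\rho_1$. Arm 1 is assigned with probability $g(x_1-x_2)$, where $g$ is nonincreasing and its limits $a=g(-\infty)$ and $b=g(\infty)$ satisfy $0<b<\rho<a<1$. The \emph{two-level coin} $(a,b)$ is the function equal to $a$, $\rho$, and $b$ at negative, zero, and positive arguments.
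\end{definition}

For 2:1 allocation, two familiar choices are $b=1-a$ and the probabilities $b=2(1-a)$ of \citet{han2009}. Under either definition, $\bm\chi(s,M)$ denotes the vector of assignment probabilities.

\subsection{Assumptions}

\begin{assumption}[Sampling]
\label{asu:sampling}
The profiles $Z_i$ are independent and identically distributed, and $p_s>0$ for every $s\in\calS$.
\end{assumption}

\begin{assumption}[Randomization]
\label{asu:rule}
The targets $\rho_j$ are positive and rational, and the assignments follow Definition~\ref{def:coin} or Definition~\ref{def:g}.
\end{assumption}

Both assumptions are in force throughout. ``Almost every $\bm p$'' refers to Lebesgue measure on the simplex of prevalences over $\calS$. A subset of an open interval is \emph{discrete} if it has no accumulation point in that interval.

\section{Limit Theory for the Within-Stratum Allocation}
\label{sec:limit}

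Subsection~\ref{sec:exist} identifies the limiting proportions. Subsection~\ref{sec:generic} fixes the factors and treats almost every coin, whereas Subsection~\ref{sec:all} fixes the coin and varies the factors. Subsection~\ref{sec:binary} works out the smallest example.

\subsection{The Limiting Proportions}
\label{sec:exist}

Let $n(s)$ count the subjects in stratum $s$, let $n_j(s)$ count those among them in arm $j$, and let $\tau=\min\{n\ge1:M_n=0\}$.

\begin{theorem}[Existence and structure of the shift]
\label{thm:limit}
The chain $\{M_n\}$ is positive recurrent. Let $M$ have its stationary law.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $n_j(s)/n(s)\to\rho_j(s)=\rho_j+\delta_j(s)$, where
\begin{equation}
\label{eq:renewal}
\bdel(s)=\E\bm\chi(s,M)-\brho=\frac{\E\bm D_\tau(s)}{p_s\,\E\tau}.
\end{equation}
\item For every additive $f$, $\sum_s p_sf(s)\bdel(s)=\bm0$.
\item The vector $\bdel(s)$ is real analytic in $\bm p$. It is jointly analytic in $(\bm p,a)$ under Definition~\ref{def:coin}, and in $(\bm p,a,b)$ for a two-level coin. In particular, for a given rule, either $\bdel(s)=\bm0$ for every $\bm p$ or $\bdel(s)\neq\bm0$ for almost every $\bm p$.
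\end{enumerate}
\end{theorem}

We say that stratum $s$ is \emph{shifted} if $\bdel(s)\ne\bm0$.

\begin{remark}[Designs without a shift]
\label{rmk:safe}
By (ii), the shift is a pure interaction. It vanishes whenever every function on $\calS$ is additive. This covers a single factor, and it covers the procedure of \citet{hu2012} with positive within-stratum weight, in which the joint stratum is itself a factor. The shift also vanishes under equal allocation with a rule that treats the arms symmetrically, because the coordinates of $\bdel(s)$ are then equal and sum to zero.
\end{remark}

\begin{remark}[Relation to earlier work]
Stability follows from the quadratic drift argument of \citet{huzhang2020}, and \citet{fang2026} proved boundedness under unequal allocation. \citet{zhai2026} used the cycles between visits to $M=0$ to compute the imbalance covariance and to separate additive from interaction directions, assuming that there is no shift. We use the same cycles for the mean. Several proofs below test the target ratio on a stratum of vanishing prevalence, a device noted by \citet{fang2026}.
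\end{remark}

\subsection{The Shift Is Typical in Multi-Arm Trials}
\label{sec:generic}

\begin{theorem}[Shift for almost every covariate distribution]
\label{thm:generic}
Let the layout be complete with $R\ge2$, let the weights be arbitrary, and suppose that the targets $\rho_1,\ldots,\rho_K$ are not all equal. There is a discrete set $\mathcal A\subset(\max_j\rho_j,1)$ such that, for every $a\notin\mathcal A$ and almost every $\bm p$, the rule of Definition~\ref{def:coin} shifts every stratum.
\end{theorem}

By Remark~\ref{rmk:safe}, neither the second factor nor the unequal targets can be dropped. The proof takes $a$ just above the largest target. The coin is then almost neutral when a largest arm is preferred, but it pushes firmly when a smaller arm is preferred. Common strata correct their own scores and seldom call for the firm push. A rare stratum has little control over its score, which is set by the other strata, and it receives the firm push too often. Analyticity carries this conclusion to stronger coins.

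\subsection{Can a Different Coin Remove the Shift?}
\label{sec:all}

Theorem~\ref{thm:generic} leaves open the possibility that some carefully tuned rule is always free of shift. With two arms, no such rule exists in the class of Definition~\ref{def:g}.

\begin{theorem}[No allocation function avoids the shift]
\label{thm:all}
Let $K=2$, and fix $\rho$ and $g$ as in Definition~\ref{def:g}.
\begin{enumerate}[label=(\roman*)]
\item Unless $\rho=1/2$ and $a+b=1$, there is a set $\calS$ for which minimization with unit weights shifts some stratum for almost every $\bm p$.
\item For every $\eta>0$, there are $\calS$, $\bm p$, and $s\in\calS$ such that, with unit weights, $|\rho_1(s)-(a+b)/2|<\eta$.
\item The two-level coin $(a,b)$ has no shifted stratum for any layout, weights, and prevalences if and only if $\rho=1/2$ and $b=1-a$.
\end{enumerate}
\end{theorem}

\begin{remark}[Size of the shift]
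When $b=1-a$, part (ii) shows that a 2:1 or 4:1 design can allocate some stratum in a ratio arbitrarily close to 1:1. The trials constructed in the proof have many factors, some of them duplicates, and the shifted stratum is rare. They serve to rule out exceptional coins and are not meant to be typical.
\end{remark}

\begin{remark}[Why 1:1 is singled out]
The proof builds factors whose imbalances wander freely over an interval in which they change no decision. These factors add uniform noise to the score of a rare stratum. If every such stratum keeps the target ratio, then the stationary imbalance of a one-stratum trial must be symmetric about the decision threshold. A third-moment identity shows that this forces $\rho=1/2$.
\end{remark}

\subsection{Two Independent Binary Factors}
\label{sec:binary}

Product distributions form a null set, so Theorem~\ref{thm:generic} does not cover them. The next result treats independent factors, as in the simulations of \citet{tao2026}, by an exact calculation.

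\begin{proposition}[2:1 allocation]
\label{prop:binary}
Let $\rho=2/3$, and use the two-level coin $(a,b)$ with two equally weighted, independent factors taking the values 0 and 1. Let $\alpha$ and $\beta$ be the probabilities that the first and second factors equal 1. As $(a,b)\to(1,0)$, $\beta\to0$, and $\alpha/\beta\to0$, the proportion $\rho_1(1,1)$ converges to a constant below $2/3$, equal to $0.6365$ to four decimals.

Consequently, in each of the families $b=1-a$ and $b=2(1-a)$, and for all $a\in(2/3,1)$ outside a discrete set, all four strata are shifted for almost every $(\alpha,\beta)$.
\end{proposition}

\section{Inference Procedures}
\label{sec:inference}

Let $Y_i(j)$ be the potential outcome under arm $j$. Suppose that the vectors $\{Z_i,Y_i(1),\ldots,Y_i(K)\}$ are independent and identically distributed with finite second moments, and that the assignments are independent of the potential outcomes given all profiles. Write $\mu_j=\E Y_i(j)$, and let $\mu_j(s)$ and $\sigma_j^2(s)$ be the conditional mean and variance in stratum $s$.

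\subsection{Unstratified and Main-Effects Analyses}

\begin{corollary}[Inconsistency]
\label{cor:bias}
The mean $\bar Y_j$ of the outcomes in arm $j$ satisfies
\begin{equation}
\label{eq:bias}
\bar Y_j\xrightarrow{P}\mu_j+\frac1{\rho_j}\sum_s p_s\delta_j(s)\mu_j(s).
\end{equation}
The analysis of covariance estimator that adjusts for the main effects of the factors, with common or arm-specific slopes, has the same limit. The bias is zero if $\mu_j(\cdot)$ is additive. If some stratum is shifted, there are two arms and a binary outcome with $Y_i(1)=\cdots=Y_i(K)$ for which the estimated contrast has a nonzero limit. Any two-sided Wald test of this contrast whose standard error tends to zero then rejects with probability tending to one.
\end{corollary}

Without censoring, Kaplan--Meier probabilities and restricted mean survival times are sample means, so they too can be inconsistent.

\subsection{The Stratified Analysis}

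For arms $j\ne j'$, let $\theta=\mu_j-\mu_{j'}$ and let $\bar Y_j(s)$ be the mean outcome in stratum $s$ and arm $j$. The stratified estimator \citep{bugni2019,ye2022} is
\[
\widehat\theta=\sum_s\frac{n(s)}N\{\bar Y_j(s)-\bar Y_{j'}(s)\}.
\]

\begin{proposition}[Stratified inference under a shift]
\label{prop:strat}
We have $\sqrt N(\widehat\theta-\theta)\xrightarrow{D}\mathcal N(0,\varsigma^2)$, where
\begin{equation}
\label{eq:var}
\varsigma^2=\sum_sp_s\Bigl\{\frac{\sigma_j^2(s)}{\rho_j(s)}+\frac{\sigma_{j'}^2(s)}{\rho_{j'}(s)}\Bigr\}+\Var\{\mu_j(Z_i)-\mu_{j'}(Z_i)\}.
\end{equation}
The plug-in estimator that replaces each $\rho_j(s)$ by $n_j(s)/n(s)$ is consistent for $\varsigma^2$.
\end{proposition}

\begin{remark}[Realized rather than target proportions]
The variance estimator of \citet{ye2022} divides by the targets $\rho_j$. Under a shift it converges to \eqref{eq:var} with $\rho_j$ in place of $\rho_j(s)$, which is in general a different number. The limit of $\widehat\theta$ is therefore not the same as under stratified blocks. The theorems of that paper are unaffected under their stated conditions. What fails is the claim that unequal minimization always meets those conditions.
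\end{remark}

\section{Discussion}
\label{sec:discussion}

Minimization keeps every margin at the target ratio, but under unequal allocation it does not do the same for the joint strata. Theorem~\ref{thm:generic} shows that this failure is typical in multi-arm trials, and Theorem~\ref{thm:all} shows that no two-arm allocation function prevents it. Because the shift is an interaction, it is invisible in the usual table of baseline margins. It biases an unstratified estimator only when the factors interact in their effect on the outcome.

For a trial that has already used unequal minimization, we recommend the stratified estimator with realized cell fractions in its variance, provided the cells are large enough. For a new trial, the shift can be avoided by design. One may give the joint stratum a positive weight, or minimize symmetrically over equally allocated virtual arms and then merge them \citep{kuznetsova2012}, or use a procedure such as that of \citet{tao2026}.

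Our results have limits. They concern the squared imbalance measure and rational targets, and they leave the range and absolute-deviation measures open. We do not know whether the exceptional set in Theorem~\ref{thm:generic} is empty, and Theorem~\ref{thm:all} is restricted to two arms. Finally, the theorems give no lower bound on the shift for a specified trial. Its size, which may be small, can be evaluated from \eqref{eq:renewal} at the planning stage.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}\Large\bfseries Supplementary Material\end{center}

\noindent
Section~\ref{sec:s1} establishes stability and continuity. The later sections prove the results in the order of the main text. Expectations refer to the stationary chain unless stated otherwise. We repeatedly use the fact that an integrable function of a stationary chain has expected increment zero. The constants $c$ and $C$ are positive and may change from line to line.

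\section{Stability and continuity}
\label{sec:s1}

Let $\phi(s)$ be the array indexed by $(r,l)$ with entries $\ind(s_r=l)$. A subject in stratum $s$ and arm $j$ adds $\phi(s)\otimes(\bm e_j-\brho)$ to $M_n$. Let $\mathcal M$ be the lattice generated by these increments, and give its linear span $L$ the norm $\|m\|=V(m)^{1/2}$. For $m\in L$ put
\[
\bar{\bm x}(s,m)=\sum_rw_r\bm m(r,s_r)=\bm x(s,m)+\bar w\brho .
\]
The coordinates of $\bar{\bm x}$ sum to zero. If $\bar{\bm x}(s,m)=\bm0$ for every $s$, then $m$ is orthogonal to $L$, so $m=0$. Conversely, every additive function with values in the zero-sum vectors equals $\bar{\bm x}(\cdot,m)$ for some $m\in L$. To see this, represent it by any array and project the array orthogonally onto $L$.

Write $\osc\bm x=\max_jx_j-\min_jx_j$. Both classes of rules satisfy
\begin{equation}
\label{eq:feedback}
\langle\bm x,\bm\chi-\brho\rangle\le-\gamma\osc\bm x+C_0
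\end{equation}
for some $\gamma>0$ and $C_0\ge0$. Under Definition~\ref{def:coin}, the probability vector given that arm $j$ is preferred is
\begin{equation}
\label{eq:kappa}
\brho+\kappa_j(\bm e_j-\brho),\qquad \kappa_j=\frac{a-\rho_j}{1-\rho_j},
\end{equation}
so we may take $\gamma=\min_j\kappa_j\cdot\min_j\rho_j$ and $C_0=0$. Under Definition~\ref{def:g}, the left side of \eqref{eq:feedback} is $\{g(x_1-x_2)-\rho\}(x_1-x_2)$, and \eqref{eq:feedback} follows from $b<\rho<a$. Call $g$ a \emph{step rule} if it equals $a$ on negative arguments and $b$ on positive arguments, with any value $g(0)\in[b,a]$. For a step rule we may take $\gamma=\min(a-\rho,\rho-b)$ and $C_0=0$.

\begin{lemma}[Stability]
\label{lem:stable}
The chain $\{M_n\}$ is irreducible and positive recurrent on $\mathcal M$. The return time $\tau$ has an exponential moment, the stationary law has moments of all orders, and
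\begin{equation}
\label{eq:moment}
\sum_sp_s\E\osc\bm x(s,M)\le(\bar w/2+C_0)/\gamma .
\end{equation}
Except for the constant in \eqref{eq:moment}, the same is true if a fixed vector depending on $s$ is added to the score.
\end{lemma}

\begin{proof}
Choose an integer $q$ such that every $q\rho_j$ is an integer. Since $\sum_jq\rho_j(\bm e_j-\brho)=\bm0$, each increment can be undone by $q-1$ further increments. All increments have positive probability, so the chain is irreducible.

The map $m\mapsto\sum_sp_s\osc\bar{\bm x}(s,m)$ is a norm on $L$. By \eqref{eq:dV} and \eqref{eq:feedback}, the expected increment of $V$ at $m$ is therefore at most $C-c\|m\|$, with or without a fixed addition to the score. By concavity of the square root, the expected increment of $\|M_n\|$ is at most $-c/4$ outside a finite set $F$. These increments are bounded. Hence, for small $\lambda>0$ and some $\vartheta<1$,
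\[
\E\bigl(e^{\lambda\|M_1\|}\mid M_0=m\bigr)\le\vartheta e^{\lambda\|m\|}+C\ind(m\in F).
\]
For an irreducible countable chain, this inequality implies positive recurrence, an exponential moment for the return time to each state, and $\E e^{\lambda\|M\|}<\infty$ \citep[Theorems 15.2.6 and 14.3.7]{meyn2009}. Stationarity of $V$, together with \eqref{eq:dV} and \eqref{eq:feedback}, gives \eqref{eq:moment}.
\end{proof}

Suppose that $s^*\notin\calS$ is a profile for which $\phi(s^*)$ is an integer combination of the arrays $\phi(s)$, $s\in\calS$. We call $s^*$ a \emph{probe} and define $\bdel(s^*)=\E\bm\chi(s^*,M)-\brho$.

\begin{lemma}[Continuity]
\label{lem:cont}
\begin{enumerate}[label=(\roman*)]
\item If a probe $s^*$ is added to $\calS$ with prevalence tending to zero, and the other prevalences are scaled proportionally, then its shift converges to $\bdel(s^*)$.
\item Under Definition~\ref{def:g}, if all weights are multiplied by $\lambda\to\infty$, then the shifts converge to those of the step rule with values $a$, $g(0)$, and $b$.
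\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the lattice is fixed and the transition probabilities converge. The stationary laws are tight by \eqref{eq:moment}. In (ii) this uses the fact that scaling the weights amounts to replacing $g$ by $g(\lambda\,\cdot)$, which replaces $C_0$ by $C_0/\lambda$. Every limit point is stationary for the limiting chain, and that chain has a unique stationary law. Since $\bm\chi$ is bounded and converges pointwise, its expectations converge.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}

By Lemma~\ref{lem:stable}, the cycles between visits to zero are independent and identically distributed with finite mean length. The renewal--reward theorem gives
\[
\frac{\bm D_N(s)}N\to\frac{\E\bm D_\tau(s)}{\E\tau}=p_s\{\E\bm\chi(s,M)-\brho\}
\]
almost surely, where the cycle starts at zero. This proves (i). If $f$ is additive, then $\sum_sf(s)\bm D_\tau(s)$ is a linear combination of the entries of $M_\tau=0$, which proves (ii).

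For (iii), write $\E\tau$ and $\E\bm D_\tau(s)$ as sums over the finite sequences of profiles and assignments that first return to zero at their last step. A sequence of length $n$ contributes its probability times a coefficient of size $O(n)$. Its probability is a product of $n$ positive factors $p_s\chi_j$, drawn from a family of polynomials in the parameters. Choose $\vartheta>1$ with $\E(\tau\vartheta^\tau)<\infty$. In a small complex neighborhood of the parameters, every factor has modulus at most $\vartheta$ times its original value. The two series thus converge uniformly in that neighborhood and define analytic functions. Finally, a real analytic function on a connected open set either vanishes identically or vanishes only on a null set. \qed

\section{Proof of Theorem~\ref{thm:generic}}

Let $\mathcal W$ be the set of arms with the largest target, and label the arms so that $1\in\mathcal W$ and $K\notin\mathcal W$. In \eqref{eq:kappa}, the arms in $\mathcal W$ share the smallest value of $\kappa_j$, which we call $\epsilon$. We let $\epsilon\to0$. The other values $\kappa_j$ then stay bounded away from zero and one.

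Fix a stratum $s^*$. Remove it from the layout and give the other strata equal prevalences. Then $s^*$ is a probe, because $\phi(s^*)=\phi(s')+\phi(s'')-\phi(s''')$, where $s'$, $s''$, and $s'''$ are obtained from $s^*$ by changing the first factor, the second factor, and both. Let $\omega_j(s)$ be the stationary probability that arm $j$ is preferred for profile $s$. By \eqref{eq:kappa},
\begin{equation}
\label{eq:star}
\frac{\delta_j(s)}{\rho_j}-\frac{\delta_1(s)}{\rho_1}
=\frac{\omega_j(s)\kappa_j}{\rho_j}-\frac{\omega_1(s)\epsilon}{\rho_1}.
\end{equation}
We show that $\omega_K(s^*)$ stays bounded away from zero along a sequence $\epsilon\to0$.

\textit{Step 1: a scaling limit.} By \eqref{eq:moment}, $\E\|\epsilon M\|\le C$. Pass to a sequence along which the law of $\epsilon M$ converges to a law $\mu$ on $L$. Average \eqref{eq:star} over $s\ne s^*$ and use Theorem~\ref{thm:limit}(ii) with $f\equiv1$. This gives
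\begin{equation}
\label{eq:rare}
\omega_j(s)\le C\epsilon\qquad(j\notin\mathcal W,\ s\ne s^*).
\end{equation}
Hence the one-step increment $\Delta M$ satisfies $\E\|\E(\Delta M\mid M)\|\le C\epsilon$.

\textit{Step 2: the limit gives no mass to hyperplanes.} Let $\lambda$ be a nonzero linear functional on $L$. The increments span $L$ and have probabilities bounded below, so $\E\{\lambda(\Delta M)^2\mid M\}\ge c$. Let $\psi''\ge0$ be smooth with compact support, with $\psi'(-\infty)=0$. Expanding the increment of $\psi\{\lambda(\epsilon M)\}$ and using stationarity gives
\[
c\,\epsilon^2\,\E\psi''\{\lambda(\epsilon M)\}\le C\epsilon^2\|\psi'\|_\infty+O(\epsilon^3).
\]
Since $\|\psi'\|_\infty=\int\psi''$, the functional $\lambda$ has a bounded density under $\mu$.

Define the open set
\[
O=\Bigl\{m\in L:\ \min_{j\in\mathcal W}\bar x_j(s,m)<\min_{j\notin\mathcal W}\bar x_j(s,m)\ \text{for all }s\ne s^*\Bigr\}.
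\]
By \eqref{eq:rare}, the reverse strict inequality has $\mu$-measure zero for each $s\neq s^*$. Ties lie in finitely many hyperplanes. Thus $\mu(O)=1$, and we may fix $m_0\in O$ in the support of $\mu$.

\textit{Step 3: a path in $O$.} Let $\bm z_j=K^{-1}(1,\ldots,1)-\bm e_j$. Choose $m_1,m^*\in L$ such that, for all $s$,
\[
\bar{\bm x}(s,m_1)=\bm z_1,\qquad
\bar{\bm x}(s,m^*)=\bigl(2\,\#\{r:s_r\ne s_r^*\}-1\bigr)\bm z_1+\tfrac12\bm z_K .
\]
This is possible because both right sides are additive. Moving from $m_0$ in the direction $m_1$ lowers the score of arm 1 relative to all other arms, and it leaves their mutual differences unchanged. The motion therefore stays in $O$. It eventually enters the convex subset of $O$ in which arm 1 is the unique minimizer for every $s\ne s^*$. The point $m^*$ lies in that subset, and at $m^*$ arm $K$ is the unique minimizer for $s^*$.

We obtain a continuous path $\Gamma$ in $O$ from $m_0$ to $m^*$. Choose $\eta>0$ such that the closed $3\eta$-neighborhood of $\Gamma$ lies in $O$, and such that arm $K$ is the unique minimizer for $s^*$ on the closed $3\eta$-ball around $m^*$.

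\textit{Step 4: following the path.} Generate each assignment from an independent uniform variable $U_i$ and an independent draw $\widetilde A_i$ from $\brho$. If arm $j$ is preferred, assign it when $U_i\le\kappa_j$, and assign $\widetilde A_i$ otherwise. Start the chain in its stationary law and run it for $\lfloor t/\epsilon^2\rfloor$ steps, with $\Gamma$ parametrized by $[0,t]$. Consider three events.
\begin{enumerate}[label=(\alph*)]
\item The initial state satisfies $\|\epsilon M_0-m_0\|<\eta$.
\item The random walk built from $(Z_i,\widetilde A_i)$, scaled by $\epsilon$ in space and $\epsilon^2$ in time, stays within $\eta$ of $\Gamma-m_0$.
\item At most $2t/\epsilon$ of the variables $U_i$ are below $\epsilon$.
\end{enumerate}
Event (a) has probability bounded below, by the choice of $m_0$. So does the independent event (b), for each fixed $t>0$, by Donsker's theorem and the full support of nondegenerate Brownian motion on $L$. The probability of (c) tends to one.

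Replacing $\widetilde A_i$ by another arm moves $\epsilon M$ by at most $C\epsilon$. Fix $t$ with $2Ct\le\eta$. On the three events and for small $\epsilon$, induction on the step shows that $\epsilon M$ stays within $3\eta$ of $\Gamma$ and that only arms in $\mathcal W$ are preferred. The chain ends within $3\eta$ of $m^*$. By stationarity, $\liminf\omega_K(s^*)>0$.

\textit{Step 5: conclusion.} By \eqref{eq:star} with $j=K$, we have $\bdel(s^*)\ne\bm0$ for some $a$. By Lemma~\ref{lem:cont}(i), this remains true for some $\bm p'$ with full support. By Theorem~\ref{thm:limit}(iii), the values of $a$ at which $\bdel(s^*)$ vanishes for this $\bm p'$ form a discrete set. For every other $a$, the stratum $s^*$ is shifted for almost every $\bm p$. Let $\mathcal A$ be the union of these discrete sets over the finitely many choices of $s^*$. \qed

\section{Proof of Theorem~\ref{thm:all}}
\label{sec:s4}

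Write $\rho=k/q$ in lowest terms, and put $h=k-q/2$ and $\sigma^2=k(q-k)$. We represent each imbalance by $q$ times its first coordinate, which is an integer. An assignment then contributes $\xi=q-k$ for arm 1 and $\xi=-k$ for arm 2, and
\begin{equation}
\label{eq:xi}
\xi^2=\sigma^2-2h\xi .
\end{equation}
If $m(r,l)$ denotes the integer marginal imbalances, then $x_1-x_2$ has the sign of
\[
z(s)=\bar w^{-1}\sum_rw_r\{m(r,s_r)-h\}.
\]
Until the last subsection, $g$ is a step rule. By \eqref{eq:moment}, $\sum_sp_s\E|z(s)|\le C$, where $C$ does not depend on the weights.

\subsection{The one-stratum chain}

Consider the chain on $\Z$ that moves from $y$ to $y+\xi$, choosing arm 1 with probability $a$ if $y\le0$ and with probability $b$ if $y\ge1$. By Lemma~\ref{lem:stable}, it has a unique stationary law $\nu$, with all moments finite. Let $F$ be the distribution function of $\nu$. Since $\E\xi=0$, we have $b+(a-b)F(0)=\rho$.

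Let $\Theta$ be uniform on $[0,1]$ and let $V_1,V_2,\ldots$ be uniform on $[-1,1]$. Let $\iota_r=1$ if $q$ is odd, and let $\iota_r$ be Bernoulli$(1/2)$ if $q$ is even. All these variables are independent. For $d\ge1$ define
\[
I_d=\Bigl\lfloor\Theta+\sum_{r\le d}\iota_rV_r\Bigr\rfloor,
\qquad
\ell_d=b+(a-b)\,\E F(I_d).
\]

\begin{lemma}
\label{lem:symmetry}
As $d\to\infty$, $\ell_d\to(a+b)/2$. If $\ell_d=\rho$ for every $d$, then $\rho=1/2$ and $a+b=1$.
\end{lemma}

\begin{proof}
Replacing $(\Theta,V_r)$ by $(1-\Theta,-V_r)$ shows that $I_d$ is symmetric. Also $|I_d|\to\infty$ in probability, which gives the first claim. Almost surely $|I_d|\le d$, and $\Pp(I_d=d)>0$. Moreover,
\[
\ell_d-\rho=(a-b)\sum_{i=1}^d\Pp(I_d=i)\{F(i)+F(-i)-2F(0)\}.
\]
If this vanishes for every $d$, induction gives $F(i)+F(-i)=2F(0)$ for all $i\ge1$. Taking differences gives $\nu(i)=\nu(1-i)$. Thus $X=y-1/2$ is symmetric under $\nu$, so $F(0)=1/2$ and $a+b=2\rho$.

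It follows that $\E(\xi\mid X)$ is an odd function of $X$, so $\E(X^2\xi)=0$. By \eqref{eq:xi}, $\E\xi^2=\sigma^2$ and $\E\xi^3=-2h\sigma^2$. Stationarity of $X^2$ gives $\E(X\xi)=-\sigma^2/2$, and hence $\E(X\xi^2)=h\sigma^2$. Stationarity of $X^3$ now gives
\[
0=3\E(X^2\xi)+3\E(X\xi^2)+\E\xi^3=h\sigma^2 .
\]
Therefore $h=0$, that is, $\rho=1/2$.
\end{proof}

\subsection{A trial that realizes $\ell_d$}

Fix integers $J>d$ and a large integer $W$. The trial has two heavy factors of weight $W$ and $J$ light factors of weight one, so $\bar w=2W+J$. The strata are grouped into families with integer labels:
\begin{itemize}
\item family $0$ contains one stratum $s_0$;
\item for $1\le r\le J$, family $r$ contains two strata $s_r^+$ and $s_r^-$;
\item for $1\le r\le J$, family $-r$ contains one stratum $s_r^\circ$, which is present only when $q$ is even.
\end{itemize}
A stratum in family $f$ has level $f$ of the first heavy factor and level $|f|$ of the second. Light factor $r$ has a level ``$+$'' shared by $s_0$ and $s_r^+$, and a level ``$-$'' taken by $s_r^-$. Every other stratum takes its family label as its level of this factor.

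Let $s^*$ agree with $s_0$ except that light factors $1,\ldots,d$ are at level ``$-$''. It is a probe, because
\[
\phi(s^*)=\phi(s_0)+\sum_{r\le d}\{\phi(s_r^-)-\phi(s_r^+)\}.
\]
Each $s_r^\circ$ has prevalence $\epsilon$, and the $2J+1$ strata $s_0,s_r^\pm$ have equal prevalences.

Let $X_0$ and $B_r$ be the integer imbalances of $s_0$ and $s_r^\circ$, with $B_r=0$ when $q$ is odd. Let $X_r$ and $U_r$ be the sum and the difference of the imbalances of $s_r^+$ and $s_r^-$, and put $v_r=U_r/(2\bar w)$. These variables determine the marginal imbalances and are determined by them. Adding the contributions of the factors gives
\begin{align}
z(s_r^\pm)&=X_r-h+\frac W{\bar w}B_r+\frac{X_0-X_r}{2\bar w}\pm\Bigl(v_r+\frac{X_0}{2\bar w}\Bigr),\label{eq:zpm}\\
z(s_r^\circ)&=B_r-h+\frac W{\bar w}X_r,\label{eq:zc}\\
z(s_0)&=X_0-h+\sum_{r\le J}v_r+\frac1{2\bar w}\sum_{r\le J}X_r,\label{eq:z0}\\
z(s^*)&=z(s_0)-2\sum_{r\le d}v_r-\frac{dX_0}{\bar w}.\label{eq:zstar}
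\end{align}
Call $r$ \emph{open} if $h-B_r/2$ is a half-integer, and \emph{closed} if it is an integer. When $q$ is odd, every $r$ is open.

We first hold $B=(B_1,\ldots,B_J)$ fixed and set $\epsilon=0$. By Lemma~\ref{lem:stable}, this frozen chain has a unique stationary law with all moments finite.

\begin{lemma}[Limit of the frozen chain]
\label{lem:frozen}
Fix $B$ and let $W\to\infty$. Then $(v_1,\ldots,v_J)$ converges in distribution to independent variables, where $v_r$ is uniform on $[-1/2,1/2]$ if $r$ is open and is zero if $r$ is closed. If some $r>d$ is open, then, with $v$ having this limit law and $\Theta$ independent of it,
\[
\E g\{z(s^*)\}\to b+(a-b)\,\E F\Bigl(\Bigl\lfloor\Theta+2\sum_{r\le d}v_r\Bigr\rfloor\Bigr).
\]
\end{lemma}

\begin{proof}
Constants may depend on $J$ and $B$, but not on $W$. Put $g_r^\pm=g\{z(s_r^\pm)\}$ and $\mathcal E_r=\{g_r^+\ne g_r^-\}$. Write \eqref{eq:zpm} as $z(s_r^\pm)=u_r\pm t_r$, where
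\[
u_r=X_r-h+\frac{B_r}2+O\Bigl(\frac{1+|X_r|+|X_0|}W\Bigr),\qquad t_r=\frac{U_r+X_0}{2\bar w}.
\]
On $\mathcal E_r$ we have $|u_r|\le|t_r|$. There the difference $g_r^--g_r^+$ has the sign of $t_r$, and its size is at least $c$. Off $\mathcal E_r$ we have $|t_r|\le|u_r|$ and $g_r^+=g_r^-=g(u_r)$.

\textit{Step 1: second moments.} Let $Q=1+\E X_0^2+\sum_r(\E X_r^2+\E v_r^2)$. If a variable $G$ has bounded increments with conditional mean $\Delta_G$, then stationarity of $|G|^3$ gives
\begin{equation}
\label{eq:cubic}
\E(-G|G|\Delta_G)\le C(1+\E|G|).
\end{equation}
For $G=U_r$, the drift is a positive multiple of $g_r^+-g_r^-$, and $t_r$ has the sign of $U_r$ unless $|U_r|\le|X_0|$. Hence $\E(U_r^2;\mathcal E_r)\le C(1+\E|U_r|+\E X_0^2)$, and so
\begin{equation}
\label{eq:Er}
\E(v_r^2;\mathcal E_r)\le CQ/W.
\end{equation}

For $G=X_r$, the drift is a positive multiple of $g_r^++g_r^--2\rho$. Off $\mathcal E_r$, it points toward zero and has size at least $c$ whenever $|X_r|>C(1+|X_0|/W)$. On $\mathcal E_r$, we have $|X_r|\le C(1+|v_r|+|X_0|/W)$. Therefore \eqref{eq:cubic} and \eqref{eq:Er} give $\E X_r^2\le C(1+Q/W)$. Since $|t_r|\le|u_r|$ off $\mathcal E_r$, the same bound holds for $\E v_r^2$.

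For $G=X_0$, \eqref{eq:z0} shows that the drift points toward zero whenever $|X_0|>|h|+\sum_r(|v_r|+|X_r|)$. So the same bound holds for $\E X_0^2$. Altogether $Q\le C(1+Q/W)$, and thus $Q\le C$ for large $W$.

If $r$ is open, then $|X_r-h+B_r/2|\ge1/2$. For $\eta>0$, the event $\mathcal E_r\cap\{|v_r|\le1/2-\eta\}$ therefore forces $1+|X_r|+|X_0|\ge c\eta W$. By Chebyshev's inequality and \eqref{eq:Er},
\begin{equation}
\label{eq:open}
\Pp(\mathcal E_r,\ |v_r|\le1/2-\eta)=O(W^{-2}),\qquad \Pp(\mathcal E_r)\le C/W\qquad(r\text{ open}).
\end{equation}

\textit{Step 2: the support.} Let $b_r=1/2$ if $r$ is open and $b_r=0$ if $r$ is closed. Choose an integer $X^*$ with $|X^*-h+B_r/2|=b_r$. Fix $\eta>0$ and $C_1<\infty$, and consider a state with $|X_0|,|X_r|\le C_1$ and $|v_r|>b_r+\eta$.

The steps $q-k$ and $-k$ generate $\Z$ as a semigroup. Hence, with probability bounded below, a bounded number of arrivals in $s_r^+$ brings $X_r$ to $X^*$. These arrivals change $v_r$ by $O(1/W)$. For large $W$, the new state lies in $\mathcal E_r\cap\{|v_r|>\eta/2\}$, whose probability tends to zero by \eqref{eq:Er}. By stationarity, the probability of the original set of states also tends to zero. Step 1 allows us to let $C_1\to\infty$. Thus every limit law of $v$ is supported on $\prod_r[-b_r,b_r]$.

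\textit{Step 3: uniformity.} Let $f$ be a smooth function of the open coordinates of $v$, with bounded derivatives of orders one to three. An arrival in $s_r^\pm$ changes $v_r$ by $\pm\xi/(2\bar w)$. Taylor expansion, \eqref{eq:xi}, and stationarity of $f(v)$ give
\[
\sum_r\E\Bigl[2q\bar w(g_r^+-g_r^-)\,\partial_rf+\{\sigma^2-hq(g_r^++g_r^--2\rho)\}\,\partial_r^2f\Bigr]=O(1/W).
\]
Stationarity of $X_r\partial_r^2f(v)$ gives $\E\{(g_r^++g_r^--2\rho)\partial_r^2f\}=O(1/W)$. Hence
\begin{equation}
\label{eq:laplace}
\sigma^2\sum_r\E\partial_r^2f(v)=2q\bar w\sum_r\E\{(g_r^--g_r^+)\partial_rf(v)\}+O(1/W).
\end{equation}

Let $v$ now have a subsequential limit law. Apply \eqref{eq:laplace} to a function $\psi(v_r)$ and use the second bound in \eqref{eq:open}. This gives $|\E\psi''(v_r)|\le C\|\psi'\|_\infty$, so each open coordinate has a bounded density. Next apply \eqref{eq:laplace} with the first bound in \eqref{eq:open}. This gives $\sum_r\E\partial_r^2f(v)=0$ whenever each $\partial_rf$ vanishes on $\{|v_r|\ge1/2-\eta\}$ for some $\eta>0$.

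Take $f(v)=\prod_r\cos\{\pi n_r(v_r+1/2)\}$, where the product is over the open coordinates and the $n_r$ are nonnegative integers. The derivative of each factor vanishes at $\pm1/2$. Cutting it off smoothly within distance $2\eta$ of these points therefore keeps the second derivative bounded as $\eta\to0$. Since the boundary of the cube has no mass, dominated convergence gives $(\sum_rn_r^2)\,\E f(v)=0$. So all nonconstant cosine coefficients vanish, and the open coordinates are uniform on the cube.

\textit{Step 4: the probe.} Pass to a joint subsequential limit of $(v,X_0)$ and put $\theta=h-\sum_rv_r$. Since some $r>d$ is open, the fractional part $\Theta$ of $\theta$ is uniform and independent of $(v_1,\ldots,v_d)$. In particular, $\theta\notin\Z$ almost surely.

Apply stationarity to $f(v)\varphi(X_0)$, with $f$ bounded and Lipschitz and $\varphi$ bounded. The variable $v$ moves by $O(1/W)$ per step, and $z(s_0)=X_0-\theta+o_p(1)$ by \eqref{eq:z0}. In the limit, the conditional law of $X_0$ given $v$ is therefore stationary for the chain that chooses arm 1 with probability $a$ below $\theta$ and $b$ above $\theta$. Thus $X_0-\lfloor\theta\rfloor$ has conditional law $\nu$.

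By \eqref{eq:zstar}, $z(s^*)$ converges to $X_0-\theta-2\sum_{r\le d}v_r$. This limit is almost surely nonzero, and it is negative exactly when
\[
X_0-\lfloor\theta\rfloor\le\Bigl\lfloor\Theta+2\sum_{r\le d}v_r\Bigr\rfloor .
\]
This proves the lemma.
\end{proof}

\begin{lemma}[Realizing $\ell_d$]
\label{lem:realize}
For every $d\ge1$ and $\eta>0$, the parameters $J$, $W$, and $\epsilon$ can be chosen so that $|\E g\{z(s^*)\}-\ell_d|<\eta$.
\end{lemma}

\begin{proof}
For odd $q$, this is Lemma~\ref{lem:frozen} with $J=d+1$. Let $q$ be even, fix $J$, and take $\epsilon>0$ small.

We first bound the moments uniformly in $\epsilon$ and in large $W$. Put $\Xi=1+|X_0|+\sum_r(|X_r|+|B_r|)$ and $T_r=X_r+B_r/2$. The scores of $s_0$ and $s_r^\pm$ have bounded first absolute moments. So \eqref{eq:zpm} and \eqref{eq:z0} give
\[
\E|T_r|+\E|v_r|+\E|X_0|\le C(1+\E\Xi/W).
\]
By \eqref{eq:zc}, $z(s_r^\circ)=3B_r/4+T_r/2-h+O(\Xi/W)$. An arrival in $s_r^\circ$ thus pushes $B_r$ toward zero, with mean step at least $c$, whenever $|B_r|>C(1+|T_r|+\Xi/W)$. Apply stationarity to $B_r^2$ and divide by $\epsilon$. This gives $\E|B_r|\le C(1+\E|T_r|+\E\Xi/W)$. Hence $\E\Xi\le C(1+\E\Xi/W)$, and $\E\Xi\le C$ for large $W$.

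For fixed $W$, the stationary laws are therefore tight as $\epsilon\to0$. Any limit point is stationary for the chain with $\epsilon=0$, so it is a mixture over $B$ of the frozen stationary laws. The mixing laws are tight as $W\to\infty$.

Both $k$ and $q-k$ are odd, so each arrival in $s_r^\circ$ changes the parity of $B_r$. The parities thus form a symmetric random walk on $\{0,1\}^J$, whose stationary law is uniform. Under every mixing law, the indices are consequently open independently with probability $1/2$. The probability that no $r>d$ is open is $2^{-(J-d)}$. By tightness and Lemma~\ref{lem:frozen}, letting $\epsilon\to0$ and then $W\to\infty$ brings $\E g\{z(s^*)\}$ within $2^{-(J-d)}$ of $\ell_d$. It remains to take $J$ large.
\end{proof}

\subsection{Completion of the proof}

Let $g$ be any function as in Definition~\ref{def:g}, and fix $d$ and $\eta$. Apply Lemma~\ref{lem:realize} to the step rule with values $a$, $g(0)$, and $b$. Give $s^*$ a small positive prevalence, and then multiply all weights by a large integer. By Lemma~\ref{lem:cont}, we obtain a trial that uses $g$ itself and has $|\rho_1(s^*)-\ell_d|<2\eta$. Replacing each factor of weight $w$ by $w$ identical factors of weight one leaves the procedure unchanged.

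Part (ii) follows by taking $d$ large in Lemma~\ref{lem:symmetry}. Under the hypothesis of part (i), the same lemma gives a $d$ with $\ell_d\ne\rho$. For small $\eta$, the stratum $s^*$ is then shifted for one $\bm p$, and hence for almost every $\bm p$ by Theorem~\ref{thm:limit}(iii). This proves (i) and the necessity in (iii). Sufficiency is the symmetry argument of Remark~\ref{rmk:safe}. \qed

\section{Proof of Proposition~\ref{prop:binary}}

Use the integer imbalances of Section~\ref{sec:s4}, so that $\xi\in\{1,-2\}$ and $h=1/2$. Put
\[
X=m(1,0)+m(2,0),\qquad v=m(1,1),\qquad y=3m(2,1)-v .
\]
These variables determine the state, and they satisfy $X\equiv y\pmod2$ and $y\equiv-v\pmod3$. For stratum $s$, let $S=m(1,s_1)+m(2,s_2)$. Arm 1 has probability $a$, $2/3$, or $b$ according as $S<1$, $S=1$, or $S>1$. Direct substitution gives the following table.
\[
\begin{array}{ccc}
\toprule
s&S&\text{increment of }(X,y,v)\\
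\midrule
(0,0)&X&(2\xi,0,0)\\
(0,1)&(X+y)/2&(\xi,3\xi,0)\\
(1,0)&\{X+(8v-y)/3\}/2&(\xi,-\xi,\xi)\\
(1,1)&(y+4v)/3&(0,2\xi,\xi)\\
\bottomrule
\end{array}
\]
In the stated limit, $p_{00}\to1$ and the ratios $p_{01}/p_{00}$, $p_{10}/p_{01}$, and $p_{11}/p_{10}$ tend to zero.

\textit{Step 1: separation of time scales.} By \eqref{eq:moment}, $\E|X|\le C$. An arrival in $(0,1)$ pushes $y$ toward zero when $|y|>|X|+2$. Stationarity of $y^2$, divided by $p_{01}$, gives $\E|y|\le C(1+\E|X|)+o(1)\E|y|$. Stationarity of $v^2$, divided by $p_{10}$, similarly gives $\E|v|\le C(1+\E|X|+\E|y|)+o(1)\E|v|$. The stationary laws are therefore tight.

Consider any limit point. Apply stationarity to bounded functions of $(X,y,v)$, then to bounded functions of $(y,v)$ after dividing by $p_{01}$, and then to bounded functions of $v$ after dividing by $p_{10}$. We obtain three statements, all for $(a,b)=(1,0)$. Given $(y,v)$, the law of $X$ is stationary under arrivals in $(0,0)$. Given $v$, the law of $y$ is stationary under arrivals in $(0,1)$, with $X$ averaged out. The law of $v$ is stationary under arrivals in $(1,0)$, with $(X,y)$ averaged out. Each of these chains has a single closed class within the relevant residue class, and we now compute their laws.

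\textit{Step 2: the law of $X$.} For even $y$, $X$ is uniform on $\{-2,0,2\}$. For odd $y$, it takes the values $-3,-1,1,3$ with probabilities $1/9,\,3/9,\,3/9,\,2/9$. Let $G(y)=\Pp(X+y<2)+\frac23\Pp(X+y=2)$, using the law with the parity of $y$. Then
\[
\begin{array}{c|ccccccccc}
y&\le-2&-1&0&1&2&3&4&5&\ge6\\ \hline
27\,G(y)&27&25&24&18&15&9&6&2&0
\end{array}
\]

\textit{Step 3: the law of $y$.} The variable $y$ moves to $y+3$ with probability $G(y)$, and to $y-6$ otherwise. Its stationary weights are as follows.
\[
\begin{array}{cllc}
\toprule
v\bmod3&\text{values of }y&\text{weights}&\text{total}\\
\midrule
0&-6,-3,0,3,6&3,\,19,\,27,\,24,\,8&81\\
1&-7,-4,-1,2,5,8&466,\,3166,\,6291,\,6075,\,3375,\,250&19623\\
2&-5,-2,1,4,7&9,\,23,\,27,\,18,\,4&81\\
\bottomrule
\end{array}
\]

\textit{Step 4: the law of $v$.} Given $v$, the probabilities of arm 1 in strata $(1,0)$ and $(1,1)$ are
\[
H(v)=\E\Bigl\{G\Bigl(\frac{8v-y}3\Bigr)\Bigm|v\Bigr\},\qquad
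H^*(v)=\Pp(y+4v<3\mid v)+\tfrac23\Pp(y+4v=3\mid v).
\]
Steps 2 and 3 give
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
v&\le-2&-1&0&1&2&\ge3\\ \hline
H(v)&1&\frac{241}{243}&\frac{617}{729}&\frac{234422}{529821}&\frac{22}{243}&0\\
H^*(v)&1&\frac{239}{243}&\frac{585}{729}&\frac{211302}{529821}&\frac{18}{243}&0
\end{array}
\]
The variable $v$ moves to $v+1$ with probability $H(v)$, and to $v-2$ otherwise. Its stationary law is positive on $\{-3,\ldots,3\}$, and its mean step is zero, so $\E H(v)=2/3$. We have $H^*\le H$, with strict inequality on $\{-1,0,1,2\}$. Hence $\rho_1(1,1)\to\E H^*(v)<2/3$. To four decimals, the stationary probabilities of $-3,\ldots,3$ are $0.0017$, $0.0509$, $0.2084$, $0.3203$, $0.2824$, $0.1250$, and $0.0113$, and $\E H^*(v)=0.6365$.

Both families of coins tend to $(1,0)$ as $a\to1$. Each therefore contains a coin for which $\bdel(1,1)\ne\bm0$ at some $(\alpha,\beta)$. The second claim follows from analyticity, first in $a$ and then in $(\alpha,\beta)$. By Theorem~\ref{thm:limit}(ii), the four vectors $p_s\bdel(s)$ agree up to sign, so all four strata are shifted together. \qed

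\section{Proof of Corollary~\ref{cor:bias} and Proposition~\ref{prop:strat}}

\begin{proof}[Proof of Corollary~\ref{cor:bias}]
Given all profiles and assignments, the outcomes in stratum $s$ and arm $j$ are independent draws from the law of $Y_i(j)$ given $Z_i=s$. By Theorem~\ref{thm:limit}, $n_j(s)/N\to p_s\rho_j(s)>0$ and $\sum_sp_s\rho_j(s)=\rho_j$. This proves \eqref{eq:bias}, and Theorem~\ref{thm:limit}(ii) gives the additive case.

The analysis of covariance estimator is $\bar Y_j-\widehat{\bm\beta}_j^{T}(\bar{\bm X}_j-\bar{\bm X})$. Here $\bar{\bm X}_j$ and $\bar{\bm X}$ are the arm-specific and overall means of a nonredundant set of level indicators. The slopes converge because every cell has positive limiting frequency, and $\bar{\bm X}_j-\bar{\bm X}\to\bm0$ by Theorem~\ref{thm:limit}(ii). So the limit is unchanged.

Suppose that some stratum is shifted. Since $\sum_j\delta_j(s)=0$, there are arms $j$ and $j'$ for which $f=\delta_j/\rho_j-\delta_{j'}/\rho_{j'}$ is not identically zero. Let the common outcome be Bernoulli with success probability $1/2+cf(s)$, where $c>0$ is small. By \eqref{eq:bias}, the estimated contrast converges to $c\sum_sp_sf(s)^2>0$, whereas the true contrast is zero. The Wald statistic therefore diverges.
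\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strat}]
We use the decomposition of \citet{ye2022}. With $\theta(s)=\mu_j(s)-\mu_{j'}(s)$,
\[
\sqrt N(\widehat\theta-\theta)
=\sqrt N\sum_s\frac{n(s)}N\{\bar Y_j(s)-\bar Y_{j'}(s)-\theta(s)\}
+\frac1{\sqrt N}\sum_{i=1}^N\{\theta(Z_i)-\theta\}.
\]
Given all profiles and assignments, the cell means are independent averages of independent and identically distributed variables, and $n_j(s)/N\to p_s\rho_j(s)$. The conditional law of the first term thus converges to a fixed centered normal law, whose variance is the sum in \eqref{eq:var}. The second term depends only on the profiles and is asymptotically normal with variance $\Var\theta(Z_i)$. The two limits are therefore independent, and their variances add. Consistency of the plug-in estimator follows from the law of large numbers within each cell and Theorem~\ref{thm:limit}(i).
\end{proof}

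\end{document}
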